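# Model-independent determination of all $Z'$ couplings to light charged fermions at $e^+e^-$ colliders

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

An $e^+e^-$ collider running at three energies below the mass of a new $Z'$ determines all sixteen of its chiral couplings to $e,\mu,\tau,u,d,s,c,b$, up to a common sign. This holds for every flavour-diagonal $Z'$ that couples to electrons, whatever its strength. It requires no beam polarization, no $u$ or $d$ tagging, no family universality and no $SU(2)_L$ relation among the couplings. The new inputs are two isovector hadron yields, calibrated on the $Z$ peak. For a family-universal $Z'$ no flavour tagging is needed at all. We also give a necessary and sufficient condition for a set of rates and asymmetries to determine the couplings. With polarized beams at $200$ GeV we obtain the $u,d$ couplings and their statistical errors in closed form. We work at lowest electroweak order, with leading-power QCD factorization and exact isospin. The $Z'$ mass is taken to be known or very large.

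## 1. Introduction

A heavy $Z'$ would show up at an $e^+e^-$ collider through its interference with photon and $Z$ exchange. How much of its coupling pattern can be reconstructed, and from which measurements?

The standard answer is that of del Aguila and Cvetič [1], applied to LEP 200 by del Aguila [2]. If the couplings are family universal and commute with $SU(2)_L$, five parameters remain. These can be fitted to lepton, bottom and charm pair production when the statistics is large enough. Ref. [2] finds the LEP 200 luminosity too low, and states that flavour tagging is necessary to complete the determination.

We remove both assumptions on the couplings, and replace the local fit by an exact inversion that proves global uniqueness. We first review earlier determinations (1.1) and define the couplings and observables (1.2). Section 2 contains the results and their proofs.

### *1.1 Earlier determinations of $Z'$ couplings*

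The analysis of [1,2] was developed further with radiative corrections [3], polarized helicity cross sections [4], and runs at several energies [5]. These studies reach the quark couplings through tagged heavy flavours. Bhabha scattering with polarized beams separates the electron couplings [6]. Without polarization, Ref. [6] finds that in general only correlations among the contact terms can be obtained.

For future circular colliders, Ref. [7] uses the energy dependence of the interference near the $Z$ pole. Greljo, Tiblom and Valenti [8] drop family universality and add strange tagging, but treat $u$ and $d$ as a single class. We show in Section 2.2 that rates and asymmetries which do so leave an exact ambiguity at any luminosity.

There are several known handles on light flavours:

- ALEPH constrained contact interactions with a jet-charge asymmetry, using simulated charge separations checked against data [9].
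- On the $Z$ peak, up- and down-type quarks have been separated with leading hadrons and hadronization symmetries [10].
- Photon radiation [11] and taggers trained on simulation [12] have been studied for future $Z$ runs.

The two hadronic observables we use are also known. Nason and Webber [13] analysed the pion charge asymmetry with isospin. The non-singlet character of the charged-minus-neutral kaon yield was exploited in [14]. What is new here, to our knowledge, is the proof that these observables complete the determination for every $Z'$, the criterion of Section 2.2, and the single-energy results of Section 2.3.

### *1.2 Parametrization of $Z'$ effects in inclusive observables*

The neutral current interaction is

$$
-{\cal L}=e\sum_{f}\sum_{\beta=L,R}\bar f_\beta\gamma^\mu f_\beta\Big[Q_fA_\mu+\frac{z^f_\beta}{s_Wc_W}Z_\mu+\hat g^f_\beta Z'_\mu\Big],\qquad z^f_L=T_f-s_W^2Q_f,\quad z^f_R=-s_W^2Q_f ,
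\tag{1}
$$

with $T_f=\pm\frac12$ and arbitrary real $\hat g^f_\beta$. As in [2], we work at lowest electroweak order, remove radiative returns by a cut, and neglect $Z$–$Z'$ mixing. Fermion masses are neglected, and so are boson widths away from the $Z$ peak. We write $M>M_Z$ for the $Z'$ mass.

Let $s_0=(200\ {\rm GeV})^2$ and define the normalized couplings

$$
g^f_\beta=\hat g^f_\beta\sqrt{\frac{s_0}{M^2-s_0}},\qquad l\equiv g^e_L,\qquad r\equiv g^e_R,\qquad |g^e|\equiv\sqrt{l^2+r^2}.
$$

For electron helicity $\alpha$ and $f\ne e$, the reduced amplitudes are

$$
A^f_{\alpha\beta}=-Q_f+\kappa\,z^e_\alpha z^f_\beta-\zeta\,g^e_\alpha g^f_\beta,\qquad
\kappa(s)=\frac{1}{s_W^2c_W^2}\frac{s}{s-M_Z^2},\qquad
\zeta(s)=\frac{s}{s_0}\,\frac{M^2-s_0}{M^2-s}.
\tag{2}
$$

Either $M$ is known, for instance from a hadron collider, or we take the contact limit $\zeta=s/s_0$. Under the assumptions of [1,2], the five parameters used there are

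$$
\epsilon_A=(l-r)^2,\qquad P^e_V=\frac{l+r}{l-r},\qquad P^q_L=\frac{g^q_L}{l-r},\qquad P^{u,d}_R=\frac{g^{u,d}_R}{g^q_L}.
$$

Define

$$
S^f_\alpha=(A^f_{\alpha L})^2+(A^f_{\alpha R})^2,\qquad F^f_\alpha=(A^f_{\alpha L})^2-(A^f_{\alpha R})^2 .
\tag{3}
$$

With $\sigma_0=4\pi\alpha_{\rm em}^2/3s$, the cross section is $\frac12N_c\sigma_0S^f_\alpha$. The forward-backward difference is $\pm\frac38N_c\sigma_0F^f_\alpha$ for $\alpha=L,R$. Unpolarized beams therefore measure $S^f=\frac12(S^f_L+S^f_R)$ and $F^f=\frac12(F^f_L-F^f_R)$.

We consider observables of the form

$$
O=\sum_f m_fS^f\quad(\text{even},\ \eta=+)\qquad\text{or}\qquad O=\sum_f m_fF^f\quad(\text{odd},\ \eta=-),
\tag{4}
$$

and their polarized versions. We call $m$ the *response vector*. Known QCD factors are divided out. As in [2], tagged rates and asymmetries are understood to be corrected for efficiencies.

Two further observables are built from prompt hadrons, meaning those that do not come from weak decays. Let $x=2E_h/\sqrt s$ and fix a moment $N\geq2$.

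- $O_\pi$ is the forward-backward difference of the $\pi^+-\pi^-$ yield, weighted with $x^{N-1}$.
- $O_K$ is the yield of $K^++K^--K^0-\bar K^0$, with the same weight.

We use the following published result [13,15]. At leading power, the moments of the asymmetric and total yields of an isovector hadron combination $h$ are proportional to

$$
C_A(N,\alpha_s)\sum_fF^f\,(D^h_f-D^h_{\bar f})(N,s),\qquad
C(N,\alpha_s)\sum_fS^f\,(D^h_f+D^h_{\bar f})(N,s).
\tag{5}
$$

Here $D^h_f$ are fragmentation functions, and $C_A$ and $C$ are flavour-independent non-singlet coefficient functions. The moments evolve multiplicatively, with perturbative anomalous dimensions. Terms in which the two currents couple to different quark loops begin at order $\alpha_s^2$, and we neglect them throughout.

The isospin rotation $e^{i\pi I_2}$ exchanges $u\leftrightarrow d$, $\pi^+\leftrightarrow\pi^-$ and $K^+\leftrightarrow K^0$. It leaves $s,c,b$ and the gluon unchanged. Both hadron combinations are odd under it, so

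$$
O_\pi=K_\pi(s)\,(F^u-F^d),\qquad O_K=K_K(s)\,(S^u-S^d).
\tag{6}
$$

The ratios $K(s)/K(M_Z^2)$ are perturbative. The two remaining constants are measured on the $Z$ peak. There the $Z'$ is suppressed relative to $Z$ exchange by $\Gamma_Z^2/M_Z^2$, and

$$
F^u-F^d\propto-\tfrac13s_W^2\big[(z^e_L)^2-(z^e_R)^2\big],\qquad
S^u-S^d\propto-\tfrac13s_W^2(1-2s_W^2)\big[(z^e_L)^2+(z^e_R)^2\big].
$$

Neither expression vanishes, because $s_W^2\neq\frac14,\frac12$. We need only $K_\pi,K_K\neq0$. This expresses the observed leading-particle effect [16], and the calibration itself checks it. No model of hadronization enters. The observables are collected in Table 1.

| observable | parity $\eta$ | response to $(u,d,s,c,b)$ |
|---|---|---|
| total hadronic rate | $+$ | $(1,1,1,1,1)$ |
| tagged $s,c,b$ rates and asymmetries | $+$ and $-$ | unit vectors |
| $O_\pi/K_\pi$ | $-$ | $(1,-1,0,0,0)$ |
| $O_K/K_K$ | $+$ | $(1,-1,0,0,0)$ |

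*Table 1. Hadronic observables. Top quark and boson pair events are excluded.*

## 2. Results

### *2.1 Complete determination with unpolarized beams*

**Result 1.** *Suppose $(l,r)\neq(0,0)$. Consider unpolarized data at any three distinct energies below $M$ and off the $Z$ peak. Let the data consist of the Bhabha angular distribution, the $\mu$ and $\tau$ rates and asymmetries, and the observables of Table 1. These data determine $g^f_{L,R}$ for $f=e,\mu,\tau,u,d,s,c,b$, up to a common sign. If the quark couplings are family universal, the $s,c,b$ tags can be omitted.*

The common sign is unphysical, since it corresponds to $Z'\to-Z'$.

**Proof.**

*Step 1: electron couplings.* Let $p(x)=\zeta(x)/x$ and

$$
G_{\alpha\beta}(x)=\frac1x+\frac{z^e_\alpha z^e_\beta}{s_W^2c_W^2(x-M_Z^2)}-g^e_\alpha g^e_\beta\,p(x).
$$

The unpolarized Bhabha cross section is $d\sigma/d\cos\theta=\pi\alpha_{\rm em}^2B/2s$, where

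$$
B=(s+t)^2\sum_{\alpha=L,R}\big[G_{\alpha\alpha}(s)+G_{\alpha\alpha}(t)\big]^2+2t^2G_{LR}(s)^2+2s^2G_{LR}(t)^2 .
\tag{7}
$$

Let $\Delta B$ be its deviation from the standard model. Then $t(t-M_Z^2)(t-M^2)^2\Delta B$ is a polynomial in $t$ of degree at most six. In the contact limit the factor $(t-M^2)^2$ is omitted.

The prefactor has a fixed sign for $t<0$. If $\Delta B$ integrated to zero on seven disjoint angular bins, the polynomial would have seven zeros and would vanish. Hence seven bins determine $\Delta B$ linearly, and with it the residues

$$
\mathop{\rm Res}_{t=0}\Delta B=-2s^2\big\{(l^2+r^2)[p(s)+p(0)]+2lr\,p(0)\big\},
\tag{8}
$$

$$
\mathop{\rm Res}_{t=M_Z^2}\Delta B=-\frac{2s^2p(M_Z^2)}{s_W^2c_W^2}\Big\{\phi(s)\big[(z^e_L)^2l^2+(z^e_R)^2r^2\big]+2z^e_Lz^e_R\,lr\Big\}.
\tag{9}
$$

Here

$$
\phi(s)=\Big(1+\frac{M_Z^2}{s}\Big)^2\Big(1+\frac{M^2-M_Z^2}{M^2-s}\Big).
$$

The pure $Z'$ terms have no poles at these two points, so (8) and (9) are exact.

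For $c>0$ the function $\ln(1+c/x)$ is strictly convex in $x>0$. Thus $\ln\phi$ is strictly convex on $0<s<M^2$, also in the contact limit. It follows that $\phi$ cannot take the same value at three energies.

Eq. (9) therefore gives $lr$ and $(z^e_L)^2l^2+(z^e_R)^2r^2$ separately. Eq. (8) then gives $l^2+r^2$. Since $(z^e_L)^2\neq(z^e_R)^2$, we obtain $l^2$, $r^2$ and $lr$. This fixes $(l,r)$ up to a sign, which we now choose.

*Step 2: separation of the interference terms.* For $f\ne e$ define

$$
P^f_\eta=Q_f(g^f_L+\eta g^f_R),\qquad Z^f_\eta=T_fg^f_L-s_W^2P^f_\eta,\qquad H^f_\eta=(g^f_L)^2+\eta(g^f_R)^2,
\tag{10}
$$

and let

$$
a_\eta=l+\eta r,\qquad b_\eta=z^e_Ll+\eta z^e_Rr .
$$

Squaring (2) gives, for any unpolarized observable (4),

$$
\frac{O-O_{SM}}{\zeta}=a_\eta\,m\!\cdot\!P_\eta-\kappa\,b_\eta\,m\!\cdot\!Z_\eta+\tfrac12\zeta\,(l^2+\eta r^2)\,m\!\cdot\!H_\eta .
\tag{11}
$$

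No expansion has been made.

Suppose that $c_0+c_1\kappa+c_2\zeta$ vanishes at three energies. Multiplying by $(s-M_Z^2)(M^2-s)$ gives a quadratic polynomial with three zeros, so the combination vanishes identically. Its poles then force $c_1=c_2=0$, and hence $c_0=0$. In the contact limit one multiplies by $s-M_Z^2$ only, and uses the growth at large $s$ in place of the second pole.

The three terms of (11) are thus separately measured. In particular we know

$$
a_\eta\,m\!\cdot\!P_\eta\qquad\text{and}\qquad b_\eta\,m\!\cdot\!Z_\eta .
\tag{12}
$$

*Step 3: at most one of $a_+,a_-,b_+,b_-$ vanishes.* These are four linear forms in $(l,r)$. They are pairwise independent, because $z^e_Lz^e_R\neq0$ and $z^e_L\neq\pm z^e_R$. If two of them vanished, we would have $l=r=0$.

*Step 4: tagged fermions.* For $f=\mu,\tau,s,c,b$ both parities are measured. By Step 3 there is an $\eta$ with $a_\eta b_\eta\neq0$. Then (12) gives $P^f_\eta$ and $Z^f_\eta$, and

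$$
g^f_L=\frac{Z^f_\eta+s_W^2P^f_\eta}{T_f},\qquad g^f_R=\eta\Big(\frac{P^f_\eta}{Q_f}-g^f_L\Big).
\tag{13}
$$

*Step 5: $u$ and $d$.* The total rate, with $s,c,b$ subtracted, gives $S^u+S^d$. Together with $O_K$ it gives $S^u$ and $S^d$. If $a_+b_+\neq0$, Eq. (13) with $\eta=+$ completes the determination.

Otherwise exactly one of $a_+,b_+$ vanishes, and $a_-b_-\neq0$. The even data then give

$$
Y^f=P^f_++\lambda\,T_fg^f_L\qquad(f=u,d),
$$

with $\lambda=0$ if $b_+=0$ and $\lambda=-1/s_W^2$ if $a_+=0$. The pion asymmetry gives $P^u_--P^d_-$ and $Z^u_--Z^d_-$, and hence

$$
X_1=\tfrac12(g^u_L+g^d_L),\qquad X_2=P^u_--P^d_- .
$$

Since $P^f_++P^f_-=2Q_fg^f_L$,

$$
Y^u-Y^d-\lambda X_1+X_2=\tfrac23\,(2g^u_L+g^d_L).
\tag{14}
$$

This equation and $X_1$ fix $g^u_L$ and $g^d_L$. The $Y^f$ then fix $g^u_R$ and $g^d_R$.

For universal quark couplings the total rate is $2S^u+3S^d$. Together with $O_K$ it again gives $S^u$ and $S^d$, so Step 5 applies without any tag. ∎

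The inversion is also stable. Steps 1 and 2 are linear maps, with fixed coefficients, applied to rates whose errors fall as $L^{-1/2}$ with the integrated luminosity $L$.

The quantities (12) have the form $|g^e|\,J\,g$, where $g$ collects the other fourteen couplings. The matrix $J$ depends continuously on the direction of $(l,r)$, and Steps 3–5 show that it is injective in every direction. The directions form a circle, so the smallest singular value of $J$ has a positive minimum.

The error on $(l,r)$ is of order $L^{-1/2}/|g^e|$. For bounded couplings and to leading order at large $L$, a least-squares solution therefore has

$$
|\delta g|\le\frac{C}{|g^e|\sqrt L}\Big(1+\frac{|g|}{|g^e|}\Big),
\tag{15}
$$

with one constant $C$ for all models.

This constant can be large. At $163$, $240$ and $365$ GeV, in the contact limit, the first term of (11) is extracted with weights $-5.1$, $8.9$ and $-2.8$. The determination of $l^2-r^2$ relies on the small number $1-4s_W^2$. Polarization is thus unnecessary for uniqueness, but it remains valuable for precision.

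### *2.2 Which observables suffice*

Consider any family of observables (4) involving $n$ charged flavours other than the electron. Let ${\cal M}$ be the matrix whose rows are their energy-independent response vectors. Take $(l,r)\neq(0,0)$ as known.

**Result 2.**

*(i) If ${\rm rank}\,{\cal M}<n$, there are pairs of distinct, arbitrarily weakly coupled $Z'$ models with the same $(l,r)$ that give identical observables at every energy and longitudinal polarization.*

*(ii) If ${\rm rank}\,{\cal M}=n$, data at three energies with both electron helicities determine all $2n$ couplings. Unpolarized data do so whenever $a_+a_-b_+b_-\neq0$.*

The parities of the observables play no role in this criterion. A flavour need not have both its rate and its asymmetry measured.

**Proof.** For helicity $\alpha$, Eq. (11) is replaced by

$$
\frac{O_\alpha-O_{\alpha,SM}}{\zeta}=2g^e_\alpha\big[m\!\cdot\!P_\eta-\kappa z^e_\alpha\,m\!\cdot\!Z_\eta\big]+\zeta\,(g^e_\alpha)^2\,m\!\cdot\!H_\eta .
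\tag{16}
$$

(i) Choose $k\neq0$, as small as desired, with ${\cal M}k=0$. Take any $g_L$, and set $g^f_R=\pm k_f/Q_f$. For every row $m$, the quantities $m\cdot P_\eta$, $m\cdot Z_\eta$ and $m\cdot H_\eta$ are the same for the two signs. So is (16).

(ii) Apply Step 2 to (16) for a helicity with $g^e_\alpha\neq0$, or to (11) in the unpolarized case. This gives $m\cdot P_\eta$ and $m\cdot Z_\eta$ for every row.

By (10) we then know $\sum_fm_fT_fg^f_L$ for every row. Since ${\cal M}$ has rank $n$, this fixes $g_L$. Next, $m\cdot P_\eta$ gives $\sum_fm_fQ_fg^f_R$ for every row, which fixes $g_R$. ∎

The total rate together with $b$ and $c$ tags has rank three in the five quark flavours. Adding an $s$ tag gives rank four.

When all rows have $m_u=m_d$, the ambiguity affects almost every model. In that case (16) depends on the right-handed $u,d$ couplings only through $2g^u_R-g^d_R$ and $(g^u_R)^2+(g^d_R)^2$. Both are invariant under the reflection

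$$
(g^u_R,\;g^d_R)\ \longrightarrow\ \tfrac15\,\big(3g^u_R-4g^d_R,\ -4g^u_R-3g^d_R\big).
\tag{17}
$$

This changes the model unless $g^u_R=-2g^d_R$, and imposing $SU(2)_L$ relations does not remove it. The single observable $O_\pi$ raises the rank to five. The kaon yield is needed in Result 1 only to cover special electron couplings with unpolarized beams.

### *2.3 Results at 200 GeV with polarized beams*

We now return to the setting of [2]: one energy, $s=s_0$, and both electron helicities. We take $(l,r)$ from polarized lepton data [4,6] and assume $lr\neq0$.

Define $w_\alpha=\kappa z^e_\alpha$ and $y_\alpha=-1-s_W^2w_\alpha$. Then

$$
A^f_{\alpha L}=w_\alpha T_f+y_\alpha Q_f-g^e_\alpha g^f_L,\qquad
A^f_{\alpha R}=y_\alpha Q_f-g^e_\alpha g^f_R,\qquad
w_Ly_R-w_Ry_L=\kappa/2 .
$$

For $s_W^2=0.23$ and $M_Z=91.19$ GeV we have

$$
\kappa=7.13,\qquad (w_L,y_L)=(-1.925,-0.557),\qquad (w_R,y_R)=(1.640,-1.377).
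$$

These values reproduce the standard model entries $R^{had}=6.60$ and $A^{had}_{LR}=0.486$ of [2].

Let $S_\alpha=S^u_\alpha+S^d_\alpha$, obtained from the total rate by subtracting $s,c,b$. Let $F_\alpha=F^u_\alpha-F^d_\alpha$, obtained from the pions. The combinations $R^\pm_\alpha=\frac12(S_\alpha\pm F_\alpha)$ split the problem into two planar ones:

$$
R^\pm_\alpha=\big|V^\pm_\alpha-g^e_\alpha\,\gamma^\pm\big|^2,\qquad \gamma^+=(g^u_L,g^d_R),\qquad\gamma^-=(g^d_L,g^u_R),
\tag{18}
$$

where

$$
V^+_\alpha=\big(\tfrac12w_\alpha+\tfrac23y_\alpha,\ -\tfrac13y_\alpha\big),\qquad V^-_\alpha=\big(-\tfrac12w_\alpha-\tfrac13y_\alpha,\ \tfrac23y_\alpha\big).
$$

The cross products $\Delta^\pm=V^\pm_L\times V^\pm_R$ are $\Delta^+=-\kappa/12$ and $\Delta^-=-\kappa/6$. We drop the superscript $\pm$ and set $c=rV_L-lV_R$, which is nonzero.

**Result 3.** *In the range $|g^e||\gamma^\pm|<0.41$, the four $u,d$ couplings are uniquely given by*

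$$
c\cdot\gamma=\frac{r^2(|V_L|^2-R_L)-l^2(|V_R|^2-R_R)}{2lr},
\tag{19}
$$

$$
c\times\gamma=\Delta+\sqrt{R_LR_R-\Big(\frac{r^2R_L+l^2R_R-|c|^2}{2lr}\Big)^2}.
\tag{20}
$$

**Proof.** The terms quadratic in $\gamma$ cancel in $r^2R_L-l^2R_R$, which gives (19).

Next let $X_\alpha=V_\alpha-g^e_\alpha\gamma$. Squaring the identity $rX_L-lX_R=c$ shows that the fraction in (20) equals $X_L\cdot X_R$. Hence the square root equals $|X_L\times X_R|$.

Also $X_L\times X_R=\Delta-c\times\gamma$, and this is negative if $|c||\gamma|<|\Delta|$. We have $|c|\le|g^e|\,(|V_L|^2+|V_R|^2)^{1/2}$. The ratio $|\Delta|/(|V_L|^2+|V_R|^2)^{1/2}$ is $0.416$ and $0.762$ in the two planes, so the sign is fixed in the stated range. This gives (20). ∎

The models $\chi,\psi,\eta,LR$ of [2] with $M=500$ GeV have $|g^e||\gamma^\pm|\lesssim0.12$, well inside this range.

The statistical errors follow directly. Let $L$ be the luminosity per helicity and ${\cal N}=\frac32\sigma_0L$. Let $W$ be the pion weight of an event. In the $u,d$ sample, $\langle W\rangle=\pm KF_\alpha/S_\alpha$ for a constant $K$.

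Define the analysing power $D=|K|/\langle W^2\rangle^{1/2}$. It can be measured, and we take it equal for both helicities. Poisson statistics gives

$$
{\rm Var}\,S_\alpha=\frac{S_\alpha}{\cal N},\qquad {\rm Var}\,F_\alpha=\frac{S_\alpha}{{\cal N}D^2},\qquad {\rm Cov}(S_\alpha,F_\alpha)=\frac{F_\alpha}{\cal N}.
$$

We assume ideal $s,c,b$ subtraction and neglect the errors on $l$, $r$ and $K$. For a weak $Z'$, Eq. (18) gives $\delta R_\alpha=-2g^e_\alpha V_\alpha\cdot\delta\gamma$. Inverting this relation,

$$
{\rm Var}\,\gamma_i=\frac{1}{16{\cal N}\Delta^2}\Big[\frac{V_{R,j}^2\,U_L}{l^2}+\frac{V_{L,j}^2\,U_R}{r^2}\Big]\equiv\frac1{\cal N}\Big[\frac{k_L}{l^2}+\frac{k_R}{r^2}\Big],\qquad j\neq i,
\tag{21}
$$

where $U^\pm_\alpha=S_\alpha(1+D^{-2})\pm2F_\alpha$. In the standard model $(S_L,F_L)=(3.270,\,0.358)$ and $(S_R,F_R)=(1.193,\,-0.753)$. Table 2 evaluates (21).

| | $k_L,\ k_R$ for $D=0.3$ | $k_L,\ k_R$ for $D=0.5$ | error on $l\,g$, $0.5\ {\rm fb}^{-1}$ | error on $l\,g$, $1\ {\rm ab}^{-1}$ |
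|---|---|---|---|---|
| $g^u_L$ | $1.50,\ 0.079$ | $0.64,\ 0.027$ | $0.029$ | $6.5\times10^{-4}$ |
| $g^d_L$ | $1.45,\ 0.098$ | $0.58,\ 0.046$ | $0.029$ | $6.4\times10^{-4}$ |
| $g^u_R$ | $0.22,\ 0.93$ | $0.090,\ 0.44$ | $0.025$ | $5.6\times10^{-4}$ |
| $g^d_R$ | $0.069,\ 4.1$ | $0.029,\ 1.4$ | $0.047$ | $1.1\times10^{-3}$ |

*Table 2. Coefficients in Eq. (21) and $1\sigma$ statistical errors at $200$ GeV, with $\sigma_0=2.49$ pb. The values of $D$ are illustrative assumptions. The last two columns use $D=0.3$ and $|l|=|r|$. Luminosities are per helicity.*

For comparison, suppose the flavour and helicity of every quark could be identified. Each channel would have ${\cal N}(A^f_{\alpha\beta})^2$ events. The Fisher information on each coupling would then be $4{\cal N}(l^2+r^2)$.

The scaling $1/(|g^e|\sqrt L)$ in (15) and (21) is therefore optimal. The errors in Table 2 are only three to six times those of this ideal experiment. At $0.5\ {\rm fb}^{-1}$ they are comparable to the products $|g^eg^q|\lesssim0.1$ of the popular models with $M=500$ GeV. The negative conclusion of [2] for the LEP 200 luminosity thus stands.

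For the five-parameter $Z'$ of [1,2], even the $Z$-peak calibration can be dropped. Write $q=g^u_L=g^d_L$.

**Result 4.** *Suppose $lr\,(z^e_Rl-z^e_Lr)\neq0$. Then the quark couplings of a sufficiently weak five-parameter $Z'$ are determined at one energy by the two polarized hadronic rates and the ratio $\rho=F_L/F_R$ of the pion asymmetries. No flavour tag and no fragmentation input is used.*

**Proof.** The constant $K_\pi$ cancels in $\rho$. Define

$$
\Omega=\tfrac13q+\tfrac43g^u_R-g^d_R,\qquad \xi=\tfrac13(2g^u_R+g^d_R).
$$

The variables $(q,\Omega,\xi)$ are an invertible linear function of $(q,g^u_R,g^d_R)$. In the standard model $F_\alpha=w_\alpha y_\alpha/3\neq0$. To first order in the quark couplings,

$$
\delta(2S^u_\alpha+3S^d_\alpha)=g^e_\alpha\,(w_\alpha q-2y_\alpha\Omega),\qquad
\delta\ln F_\alpha=-6g^e_\alpha\Big(\frac{q}{y_\alpha}+\frac{q-\xi}{w_\alpha}\Big).
\tag{22}
$$

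The two rates fix $q$ and $\Omega$, because their determinant is $-\kappa\,lr\neq0$. The coefficient of $\xi$ in $\delta\ln\rho$ is

$$
6\Big(\frac l{w_L}-\frac r{w_R}\Big)=\frac{6\,(z^e_Rl-z^e_Lr)}{\kappa\,z^e_Lz^e_R}\neq0 .
$$

The Jacobian is therefore nonsingular, and the inverse function theorem applies. ∎

The condition holds for $\chi,\psi,\eta,LR$, which have $l/r=3,\,-1,\,\frac12,\,-0.74$. The excluded value is $z^e_L/z^e_R=-1.17$, so this variant loses precision for $\psi$. The need for flavour tagging found in [2] is thus a property of the observables used there, and not of the determination itself.

## 3. Conclusions

Given enough luminosity, an unpolarized $e^+e^-$ collider determines all sixteen flavour-diagonal $Z'$ couplings to the charged fermions lighter than the top quark. The solution is unique at any coupling strength, and no $Z'$ that couples to electrons is an exception. Family universality, $SU(2)_L$ relations, beam polarization and $u/d$ tagging are all dispensable. For a universal $Z'$, so is flavour tagging altogether.

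With polarized beams, a set of rates and asymmetries suffices exactly when its flavour responses have full rank. Rates and asymmetries that treat $u$ and $d$ alike leave the mirror ambiguity (17).

These results hold within the approximations of Section 1.2, and the errors we quote are purely statistical. A forecast for a real experiment must add radiative and power corrections, $Z$–$Z'$ mixing and detector effects. It must also control isospin breaking, notably in $\phi\to K\bar K$ and $D^*\to D\pi$. At the highest luminosities these effects may well dominate the error.
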